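\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large\bf A Unitarity Bound on the $c\bar c$ Strong Phase\\[1mm] in $B$ to $\pi\pi$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
The part of the penguin phase in $B\to\pi\pi$ that comes from $c\bar c$
intermediate states is bounded in terms of a branching ratio and the cross
section for making charm in $\pi\pi$ collisions. The bound holds for any number
of channels and is the best that unitarity allows. To explain the present
penguin--tree phase of about $-64^\circ$, the states $D\bar D$ and $D^*\bar D^*$
would need an $s$-wave cross section of $3\,\mu$b, and all $c\bar c$ states
together about $1\,\mu$b. A parton-model estimate gives $0.1$--$0.4\,\mu$b for
the sum of all partial waves. With this estimate the quasi-elastic phases of the
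penguin and the tree differ by about $28^\circ$ or more.
\end{abstract}

\section*{}

The effective interaction for $B\to\pi\pi$ has two terms,
\begin{equation}
\lambda_u O_u+\lambda_c O_c,\qquad \lambda_q=V_{qb}^*V_{qd},
\end{equation}
where the $t$ loop is included in both operators (the $c$
convention~\cite{conv}). With isospin symmetry and without electroweak penguins
the amplitudes are
\begin{align}
-A(\pi^+\pi^-)&=(A_2e^{i\delta_2}+A_0e^{i\delta_0})e^{i\gamma}+Pe^{i\delta_P},
\label{a1}\\
-\sqrt2A(\pi^0\pi^0)&=(2A_2e^{i\delta_2}-A_0e^{i\delta_0})e^{i\gamma}-Pe^{i\delta_P},
\label{a2}\\
-\sqrt2A(\pi^+\pi^0)&=3A_2e^{i\delta_2}e^{i\gamma}.
\label{a3}
\end{align}
The bracket in Eq.~(\ref{a1}) is the tree amplitude $Te^{i\delta_T}$. We
normalize all amplitudes so that their squares are rates in units of the $B^0$
width.

Wolfenstein and Wu~\cite{ww} divided $\delta_P$ into a ``quasi-elastic'' phase
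$\delta_{0P}$, due to rescattering among light hadrons, and a phase $\delta_D$,
due to $c\bar c$ states such as $D\bar D$ and $D^*\bar D^*$. They found
$\delta_P-\delta_0$ to be large and noted that this implies a significant
$c\bar c$ term if $\delta_{0P}\simeq\delta_0$. They also stressed that the data
do not test this assumption. Here we derive an upper bound on $\delta_D$, which
becomes a lower bound on $|\delta_{0P}-\delta_0|$.

Consider all states of mass $m_B$ with $I=0$ and $J^{PC}=0^{++}$, counting the
narrow charmonia as stable. They are labeled by $j$, which includes any
continuous variables, and $j=1$ is $\pi\pi$. Write the $B^0$ decay amplitudes as
$t_je^{i\gamma}+p_j$. Projecting Eqs.~(\ref{a1}) and (\ref{a2}) on $I=0$ gives,
up to a common sign,
\begin{equation}
t_1=\sqrt{3/2}\,A_0e^{i\delta_0},\qquad p_1=\sqrt{3/2}\,Pe^{i\delta_P}.
\label{norm}
\end{equation}
The strong $S$ matrix on these states is unitary and, by time reversal, may be
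taken symmetric. To first order in the weak interaction the vectors $t$ and $p$
obey the standard relation~\cite{don,suzuki}
\begin{equation}
t=St^*,\qquad p=Sp^*.
\label{unit}
\end{equation}
We use $S$ in place of the $S^{1/2}$ of Ref.~\cite{ww} because its elements are
related to cross sections.

Each state either contains a $c\bar c$ pair or is ``light.'' The first component
of $p=Sp^*$ can then be written $p_1=p_Q+p_D$, with
\begin{equation}
p_Q=\frac12\Big(p_1+\sum_{\rm light}S_{1j}p_j^*\Big),\qquad
p_D=\frac12\sum_{c\bar c}S_{1j}p_j^*.
\label{split}
\end{equation}
We define
\begin{equation}
\delta_{0P}=\arg p_Q,\qquad \delta_D=\delta_P-\delta_{0P}.
\label{def}
\end{equation}

To see that these are the two phases in question, let $p_L$ be the light part of
$p$, let $S_L$ be the light block of $S$, and let $X$ be the Zweig-suppressed
block joining light and $c\bar c$ states. Then $p_Q$ and $p_D$ are the first
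components of $p^\pm=\frac12(p_L\pm S_Lp_L^*)$. Unitarity gives
$S_LS_L^*=1-XX^\dagger$. Thus to first order in $X$, and to all orders in the
light rescattering, $S_L$ is unitary and $S_L(p^\pm)^*=\pm p^\pm$. With a
symmetric unitary square root of $S_L$ this means
\begin{equation}
p^+=S_L^{1/2}\,b,\qquad p^-=iS_L^{1/2}\,b',
\end{equation}
where $b$ and $b'$ are real. So $p_Q$ consists of real weak amplitudes followed
by rescattering among light hadrons only, and virtual charm loops are contained
in $b$. The absorptive effect of real $c\bar c$ states, including chains like
$D\bar D\to\rho\rho\to\pi\pi$, is all in $p_D$. The expansion in $X$ serves only
to interpret Eq.~(\ref{def}) and is not used below.

Now introduce
\begin{equation}
w=\sum_{c\bar c}|S_{1j}|^2,\qquad R=\sum_{c\bar c}|p_j|^2.
\end{equation}
Here $w$ is the probability that an $I=0$, $s$-wave pion pair of mass $m_B$ turns
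into a $c\bar c$ state. Apart from the small $\lambda_u$ amplitude, $R$ is the
branching ratio of $B^0$ into $c\bar c$ states with these quantum numbers. The
Schwarz inequality gives
\begin{equation}
|p_D|^2\le \tfrac14\,wR.
\label{disc}
\end{equation}
Since $p_Qe^{-i\delta_{0P}}$ is real, we have
$|p_1|\sin\delta_D={\rm Im}(p_De^{-i\delta_{0P}})$. With Eq.~(\ref{norm}) this
yields our main result,
\begin{equation}
\sin^2\delta_D\le\frac{wR}{6P^2}.
\label{main}
\end{equation}
If the right side is below one, then $|p_D|<|p_1|$, so ${\rm Re}(p_Q/p_1)>0$ and
$|\delta_D|<90^\circ$. The same steps bound the phase due to any subset of the
$c\bar c$ states, with $w$ and $R$ summed over that subset.

The probability $w$ is the $J=0$ term of the $I=0$ charm production cross section
\begin{equation}
\sigma\equiv3\sigma(\pi^0\pi^0\to c\bar c)-2\sigma(\pi^+\pi^+\to c\bar c)
=\frac{2\pi}{k^2}\sum_{J\ \rm even}(2J+1)\,w_J,
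\label{sig}
\end{equation}
where $k^2=m_B^2/4-m_\pi^2$. No term is negative, so
\begin{equation}
w\le\frac{k^2\sigma}{2\pi}=\frac{\sigma}{352\,\mu{\rm b}}.
\label{wsig}
\end{equation}

One may ask whether more decay data would give a better bound. Suppose that every
$t_j$ and $p_j$ were known, and write $\langle x,y\rangle=\sum x_j^*y_j$.
Equation~(\ref{unit}) requires $\langle t,p\rangle$ to be real, which is the $CPT$
equality of the summed $B^0$ and $\bar B^0$ rates. It also requires the first row
of $S$, $v_j=S_{1j}$, to satisfy
\begin{equation}
\langle v,v\rangle=1,\qquad\langle t,v\rangle=t_1,\qquad\langle p,v\rangle=p_1.
\label{row}
\end{equation}

There is no further condition on $v$. To show this, take any solution of
Eq.~(\ref{row}) and let $e$ be the unit vector of the $\pi\pi$ channel. Then
\begin{gather*}
\langle t,e+v\rangle=2\,{\rm Re}\,t_1,\qquad
\langle t,i(e-v)\rangle=2\,{\rm Im}\,t_1,\\
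\langle e+v,i(e-v)\rangle=2\,{\rm Im}\,v_1,
\end{gather*}
and the first two relations also hold with $p$ for $t$. The four vectors $t$, $p$,
$e+v$, $i(e-v)$ therefore have real scalar products. By the Gram--Schmidt process
they are real combinations of orthonormal vectors, which we extend to a basis
$u_a$. The matrix $S=\sum_au_au_a^T$ is symmetric and unitary, and $Sx^*=x$ for
every real combination $x$ of the $u_a$. For $x=t$ and $x=p$ this is
Eq.~(\ref{unit}). For the other two vectors it reads $Se+Sv^*=e+v$ and
$Se-Sv^*=v-e$, whose sum gives $Se=v$, as required.

Now prescribe the elastic element $v_1=\eta$, and for the $c\bar c$ states set
$v_j=z\sqrt{w/R}\,p_j$ with any complex $|z|\le1$. The charm probability is then
at most $w$, and $p_D=\frac12z\sqrt{wR}$. If primes denote the light channels
other than $\pi\pi$, the last two conditions in Eq.~(\ref{row}) become
\begin{equation*}
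\langle t',v'\rangle=r_t\equiv t_1-\eta t_1^*-\sum_{c\bar c}v_jt_j^*,\qquad
\langle p',v'\rangle=r_p\equiv p_1-\eta p_1^*-2p_D.
\end{equation*}
Let $g$ be the smaller eigenvalue of the $2\times2$ matrix of scalar products of
$t'$ and $p'$. These equations have a solution with
$\langle v',v'\rangle\le(|r_t|^2+|r_p|^2)/g$. Adding a vector orthogonal to $t'$
and $p'$ brings $v$ to unit length, provided
\begin{equation}
g\,(1-|\eta|^2-w)\ge|r_t|^2+|r_p|^2.
\label{cond}
\end{equation}
For $\eta\simeq0.44$~\cite{suzuki} and the values of $P$, $A_0$, $R$ and $\sigma$
estimated below, $g\ge2\times10^{-5}$ is enough. This asks only that the other
light states together be produced some fifteen times as often as $\pi\pi$.

Whenever Eq.~(\ref{cond}) holds, $p_D$ can lie anywhere in the disc (\ref{disc}).
Equality in Eq.~(\ref{main}) is then reached for either sign of $\delta_D$, and
$\delta_D=0$ is allowed as well. Even complete knowledge of the decay amplitudes
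would not separate the two sources without some information on scattering.

The phase $\delta_D$ refers to the $c$ convention, but there is a form of the
bound that does not. The full $B^0$ and $\bar B^0$ amplitudes
$M=te^{i\gamma}+p$ and $\bar M=te^{-i\gamma}+p$ obey $M=S\bar M^*$ and
$\bar M=SM^*$. Hence
\begin{equation}
|M_i|^2-|\bar M_i|^2=\sum_j\Delta_{ij},\qquad
\Delta_{ij}={\rm Re}\big[S_{ij}(M_i\bar M_j-\bar M_iM_j)^*\big].
\end{equation}
Since $\Delta_{ij}=-\Delta_{ji}$, this is an all-orders form of the pairwise
cancellation of rate asymmetries discussed in Ref.~\cite{cpt}. The $c\bar c$ part
of the $I=0$ $\pi\pi$ asymmetry satisfies
\begin{equation}
\Big|\sum_{c\bar c}\Delta_{1j}\Big|^2\le
w\sum_{c\bar c}|M_1\bar M_j-\bar M_1M_j|^2\simeq wR\,|M_1-\bar M_1|^2,
\label{asym}
\end{equation}
where the last step drops $t_j$ for the $c\bar c$ states.

We next consider what theory says about the size of the $c\bar c$ term. The quark
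loop~\cite{bss,bbns} and light-cone sum rules~\cite{lcsr} give a small phase.
Others have argued that long-distance ``charming penguins'' can be
large~\cite{charming}, and meson-exchange models produce such terms~\cite{ccs}. A
Regge model gives about $-10^\circ$ from two-body states~\cite{kv}. Each of these
calculates, models or fits an exclusive amplitude. Equations~(\ref{main}) and
(\ref{wsig}) need only an inclusive cross section. That cross section has not
been measured, so the values we now obtain for it are estimates.

In the parton model charm production requires
$\tau\equiv x_1x_2>\tau_c\equiv4m_c^2/m_B^2$, and $\tau_c=0.323$ for
$m_c=1.5$~GeV. At such large $x$ we keep only the valence distribution $q(x)$,
normalized to one. Valence quarks cannot annihilate in $\pi^+\pi^+$, while
$\pi^0\pi^0$ has four annihilating pairs, each of weight $1/4$. The lowest-order
cross section for $q\bar q\to c\bar c$ is
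$(8\pi\alpha_s^2/27\hat s)\sqrt{1-\rho}\,(1+\rho/2)$ with
$\rho=4m_c^2/\hat s$~\cite{comb}. Equation~(\ref{sig}) then gives
\begin{equation}
\sigma=\frac{8\pi\alpha_s^2}{9m_B^2}\,K,\qquad
K=\int_{\tau>\tau_c}dx_1dx_2\,q(x_1)q(x_2)\,\frac{\sqrt{1-\rho}\,(1+\rho/2)}{\tau},
\end{equation}
with $\rho=\tau_c/\tau$. For $\alpha_s=0.30$ the factor in front of $K$ is
$3.5\,\mu$b.

The form $q=0.96\,x^{-0.4}(1-x)$ has $\langle x^2\rangle=0.10$, close to the
lattice value of about $0.11$ at 2~GeV~\cite{lat}. With $u=\sqrt{1-\rho}$ and
$\tau=\tau_c/(1-u^2)$ it leads to
\begin{equation*}
K=0.92\int_0^{\sqrt{1-\tau_c}}du\,\frac{u^2(3-u^2)}{1-u^2}\,
\tau^{-0.4}\Big[(1+\tau)\ln\frac1\tau-2(1-\tau)\Big].
\end{equation*}
At $u=0.1,0.2,\dots,0.8$ the integrand, including the factor $0.92$, is $6$, $23$,
$46$, $68$, $79$, $69$, $34$, $1$ in units of $10^{-3}$. Thus $K\simeq0.0325$ and
\begin{equation}
\sigma\simeq0.11\,\mu{\rm b},\qquad w\le3.2\times10^{-4}.
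\label{low}
\end{equation}
The shape of $q(x)$ can be eliminated. The function
$\rho^3\sqrt{1-\rho}\,(1+\rho/2)$ has its maximum $0.341$ at $\rho=0.87$, so
$K\le0.341\,\langle x^2\rangle^2/\tau_c^3$ for any positive $q(x)$. For
$\langle x^2\rangle=0.11$,
\begin{equation}
\sigma\le0.43\,\mu{\rm b},\qquad w\le1.2\times10^{-3}.
\label{high}
\end{equation}

We use Eq.~(\ref{low}) as the central estimate and Eq.~(\ref{high}) as a high
one. For comparison, lowering $m_c$ to $1.3$~GeV raises the central value to
$0.30\,\mu$b. Both limits on $w$ are generous in that they put the whole cross
section into $J=0$. On the other hand they omit higher orders and power
corrections, and the latter dominate near the $c\bar c$ threshold. Their size
there can be judged from the $\chi_{c0}$, which has
$\Gamma_{\pi\pi}\simeq0.09$~MeV~\cite{pdg}. Its Breit--Wigner formation
probability integrates over energy to $2\pi\Gamma_{\pi\pi}$. Averaged over a level
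spacing of $0.5$~GeV this is $w\simeq1.1\times10^{-3}$ at $3.4$~GeV. The process
annihilates all four valence quarks and should fall quickly with energy, whereas
the high estimate is about what one would get if it did not fall at all.

\begin{table}[tb]
\caption{Input data~\cite{pdg}. We also use $\sin2\beta=0.709$ and
$\tau_+/\tau_0=1.076$ for the ratio of the $B^+$ and $B^0$ lifetimes.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $B\,[10^{-6}]$ & $C$ & $S$\\ \hline\hline
$B^0\to\pi^+\pi^-$ & $5.37\pm0.20$ & $-0.314\pm0.030$ & $-0.670\pm0.030$\\ \hline
$B^+\to\pi^+\pi^0$ & $5.31\pm0.26$ & & \\ \hline
$B^0\to\pi^0\pi^0$ & $1.55\pm0.17$ & $-0.25\pm0.20$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

The quantities $P$ and $\delta_P-\delta_0$ follow from the data in Table~1 by the
usual isospin analysis~\cite{iso}, with $\gamma$ taken from other measurements.
Let $\phi$ be the phase of the $\bar B^0\to\pi^+\pi^-$ amplitude relative to that
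of $B^0$, so that $S_{+-}=y\sin(\phi-2\beta)$ with $y=(1-C_{+-}^2)^{1/2}$.
Equations~(\ref{a1})--(\ref{a3}) give
\begin{align*}
2T^2\sin^2\gamma&=B_{+-}\,[1-y\cos\phi],\\
2P^2\sin^2\gamma&=B_{+-}\,[1-y\cos(\phi+2\gamma)],\\
2TP\sin\gamma\,\sin(\delta_P-\delta_T)&=B_{+-}C_{+-},\\
2TP\cos\gamma\,\cos(\delta_P-\delta_T)&=B_{+-}-T^2-P^2,\\
9A_2^2&=2B_{+0}\,\tau_0/\tau_+,\\
6A_2[T\cos(\delta_2-\delta_T)+P\cos\gamma\cos(\delta_2-\delta_P)]
&=9A_2^2+B_{+-}-2B_{00},\\
3A_0P\sin\gamma\,\sin(\delta_P-\delta_0)&=B_{+-}C_{+-}+B_{00}C_{00}.
\end{align*}
The data give $\phi\simeq-90^\circ$ or $\phi\simeq0$. The second value is
excluded, since it would require
$B_{00}\ge\frac12(3A_2-T)^2\sin^2\gamma\simeq3\times10^{-6}$. The sixth equation
has two solutions for $\delta_2$. Each fixes
$A_0e^{i\delta_0}=Te^{i\delta_T}-A_2e^{i\delta_2}$, and the last equation then
predicts $C_{00}$. The results are in Table~2.

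\begin{table}[tb]
\caption{Amplitudes and phases from the central values of Table~1. The solution
in brackets is excluded by $C_{00}$.}
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\gamma$ & $62^\circ$ & $65^\circ$ & $68^\circ$\\ \hline\hline
$P^2\,[10^{-6}]$ & 0.73 & 0.89 & 1.06\\ \hline
$P/T$ & 0.46 & 0.52 & 0.58\\ \hline
$\delta_P-\delta_T$ & $-37^\circ$ & $-33^\circ$ & $-30^\circ$\\ \hline
$A_2/A_0$ & 0.91 [1.09] & 0.98 [1.16] & 1.06 [1.24]\\ \hline
$\delta_2-\delta_0$ & $-65^\circ\ [+46^\circ]$ & $-63^\circ\ [+44^\circ]$ &
$-60^\circ\ [+42^\circ]$\\ \hline
$\delta_P-\delta_0$ & $-68^\circ\ [-13^\circ]$ & $-64^\circ\ [-9^\circ]$ &
$-61^\circ\ [-7^\circ]$\\ \hline
$C_{00}$ & $-0.48\ [0.77]$ & $-0.51\ [0.85]$ & $-0.51\ [0.91]$\\ \hline
\end{tabular}
\end{center}
\end{table}

The solution with positive $\delta_2-\delta_0$, which was still open in
Ref.~\cite{ww}, misses the measured $C_{00}$ by five times the error of that
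measurement. The other agrees with earlier analyses~\cite{fl} and gives
$\delta_P-\delta_0\simeq-64^\circ$, with an uncertainty of roughly $5^\circ$ from
$\gamma$ and the data. The new Belle~II value $C_{00}=0.05\pm0.29$~\cite{belle},
which is not in Table~1, also lies closer to this solution.

It remains to find $R$. The operator $O_c$ has $\Delta I=1/2$, so the $I=1$ rate
of $B^0$ is half the corresponding rate of $B^+$. The $I=0$ branching ratio to
$D\bar D$ is therefore
\begin{equation}
B(D^+D^-)+B(D^0\bar D^0)-\frac{\tau_0}{2\tau_+}B(D^+\bar D^0),
\end{equation}
and likewise for $D^*\bar D^*$. In units of $10^{-4}$ the three entries are $2.11$,
$0.14$, $3.8$ for $D\bar D$ and $8.0$, $<0.9$, $8.1$ for $D^*\bar D^*$~\cite{pdg}.
The total lies between $4.7$ and $5.6$, with an error of about $1$. It still
includes the $p$ wave of $D^*\bar D^*$, which, like $D^*\bar D$, has the wrong
parity. We take $R=5\times10^{-4}$ for these two channels.

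For all $c\bar c$ states we start from the inclusive branching ratio of about
$0.23$ for $b\to c\bar cs$~\cite{klr}, which gives $1.2\times10^{-2}$ for
$b\to c\bar cd$. This is shared among eight sectors with $I=0,1$ and either sign of
parity and charge conjugation. Their rates differ by interference terms that
involve the spectator quark or flip the chirality of the $d$ quark. These terms
vanish at leading order in $1/m_b$, so we estimate $R=1.5\times10^{-3}$.

\begin{table}[tb]
\caption{Consequences of Eqs.~(\ref{main}) and (\ref{wsig}) for $\gamma=65^\circ$.}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $D\bar D,\ D^*\bar D^*$ & all $c\bar c$\\ \hline\hline
$R$ & $5\times10^{-4}$ & $1.5\times10^{-3}$\\ \hline
least $w$ for $\delta_D=\delta_P-\delta_0$ & $8.7\times10^{-3}$ &
$2.9\times10^{-3}$\\ \hline
least $s$-wave cross section & $3.1\,\mu$b & $1.0\,\mu$b\\ \hline
largest $|\delta_D|$ for $\sigma=0.11\,\mu$b & $10^\circ$ & $18^\circ$\\ \hline
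largest $|\delta_D|$ for $\sigma=0.43\,\mu$b & $20^\circ$ & $36^\circ$\\ \hline
\end{tabular}
\end{center}
\end{table}

If $\delta_{0P}=\delta_0$, then $\delta_D=\delta_P-\delta_0$ and Eq.~(\ref{main})
requires
\begin{equation}
wR\ge6P^2\sin^2(\delta_P-\delta_0)=(3.8,\ 4.3,\ 4.9)\times10^{-6}
\label{need}
\end{equation}
for the three values of $\gamma$. Table~3 shows the cross sections this implies.
For $D\bar D$ and $D^*\bar D^*$ no hadronic model enters, and the uncertainty is
about 30\%. These two channels in a single partial wave would have to exceed the
central estimate of the entire charm cross section by a factor of 27.

Read in the other direction, the bound gives the limits on $\delta_D$ in the last
two rows. Including all $c\bar c$ states,
\begin{equation}
|\delta_{0P}-\delta_0|\ \ge\ |\delta_P-\delta_0|-\arcsin\sqrt{\frac{wR}{6P^2}}
\ \simeq\
\begin{cases}46^\circ,&\sigma=0.11\,\mu{\rm b},\\
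28^\circ,&\sigma=0.43\,\mu{\rm b}.\end{cases}
\label{qe}
\end{equation}
These values change by no more than about $2^\circ$ over the range of $\gamma$ in
Table~2. The table also shows $\delta_P\simeq\delta_2$, which suggests that the
amplitude with the unusual phase is the $I=0$ tree.

Equation~(\ref{asym}) gives a weaker test that does not require choosing between
the two solutions. The measured asymmetry is
\[
|M_1|^2-|\bar M_1|^2=2(B_{+-}C_{+-}+B_{00}C_{00})=(-4.1\pm0.7)\times10^{-6}.
\]
The squared difference of the $B^0$ and $\bar B^0$ amplitudes has the same sum over
$I=0,2$ as over $\pi^+\pi^-$ and $\pi^0\pi^0$, and the $\pi^0\pi^0$ term is at most
$4B_{00}$. Hence for $\gamma=65^\circ$
\[
|M_1-\bar M_1|^2\le4(T^2-3A_2^2)\sin^2\gamma+4B_{00}=6.1\times10^{-6}.
\]
For the $c\bar c$ states to supply the whole asymmetry one needs
$wR\ge2.8\times10^{-6}$, with an error of about 40\%. This is six times the central
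estimate of $wR$. It is only 1.5 times the high estimate, which this test alone
would not rule out.

To summarize, we have asked how far unitarity separates the two sources of strong
phases. Applying the Schwarz inequality to a unitarity sum is an old
device~\cite{bs}. Constraints on decay phases have been derived for two coupled
channels~\cite{don,suzuki,pich} and from the elastic amplitude~\cite{fay}, and
Smith~\cite{smith} fitted the two sources using $SU(3)$ and two-body channels.
The closest result is that of Kaidalov and Vysotsky~\cite{kv}. Their Regge model
gives a small $c\bar c$ phase and, through $\rho\rho$ states, different
quasi-elastic phases for the tree and the penguin. What is added here is a bound
that covers every $c\bar c$ channel with no model of the exclusive amplitudes,
and the proof that it is optimal. We find the following.

(1) The $c\bar c$ phase obeys $\sin^2\delta_D\le wR/6P^2$. Under the mild condition
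(\ref{cond}) every value within this limit is realized by a symmetric unitary $S$
matrix. The bound concerns real intermediate states and does not restrict the
contribution of virtual charm to the magnitude of $P$.

(2) If $\delta_{0P}=\delta_0$ and the states $D\bar D$ and $D^*\bar D^*$ supply the
rest of the phase, their $I=0$, $s$-wave production cross section in $\pi\pi$
collisions at $5.28$~GeV must be at least about $3\,\mu$b. This follows from
unitarity, isospin and measured quantities.

(3) With the parton-model cross section these two channels give at most
$10^\circ$--$20^\circ$, and all $c\bar c$ states at most $18^\circ$--$36^\circ$, of
the observed $64^\circ$. The assumption $\delta_{0P}\simeq\delta_0$ then fails, and
the large value of $\delta_P-\delta_0$ is evidence that quasi-elastic rescattering
acts differently on the tree and the penguin. This last conclusion is
conditional. It rests on leading-order estimates of $\sigma$ and of the inclusive
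$R$, and it would be lost if their product were nine times the central value.

\end{document}
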